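\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\rr}{{\mathbb{R}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Ramsey number of a knot is\\ polynomial in its crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Negami proved that any given knot occurs in every straight-line embedding of a sufficiently large complete graph. We show that $O(c^4\log^4 c)$ vertices are enough for a knot with $c$ crossings. The earlier bounds were iterated exponentials. We also obtain a polynomial bound for all links and spatial graphs, and a linear bound for closed braids with a fixed number of strands.
\end{abstract}

\section{Introduction}

A graph is \dfn{intrinsically knotted} if it cannot be placed in $\rr^3$ with all of its cycles unknotted. Conway and Gordon~\cite{CG} proved that $K_7$ has this property, and their theorem raises two problems: which graphs force a knot, and which knots can be forced?

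The first problem has proved very difficult. Flapan and Naimi~\cite{FN} showed that a Y-triangle move can destroy intrinsic knottedness, and Mattman and Pavelescu~\cite{MP} list about three thousand candidates for the minor minimal examples. We do not solve that problem. This paper is about the second one.

Flapan~\cite{Fl} and Flapan, Mellor, and Naimi~\cite{FMN} showed that large complete graphs force complicated knots. No graph forces a \emph{prescribed} knot in all of its embeddings, because one can tie a different knot in each edge. The situation changes for \dfn{linear embeddings}, in which every edge is a straight segment. Negami~\cite{Ne} proved that, for each knot, link, or spatial graph $H$, every linear embedding of a sufficiently large $K_n$ contains a subgraph ambient isotopic to $H$. The least such $n$ is the \dfn{Ramsey number} $R(H)$. Thus $R(K)$ is the number of points in general position that are needed to guarantee that some of them are the corners of a polygon of knot type $K$.

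Negami's proof rests on Ramsey's theorem. Ram\'irez Alfons\'in~\cite{RA} gave an explicit bound, an iterated exponential in the crossing number, by first finding a subset arranged like points on the moment curve. That method cannot give a bound below a double exponential: by Suk~\cite{Su} and B\'ar\'any, Matou\v{s}ek, and P\'or~\cite{BMP}, it takes $2^{2^{\Theta(m)}}$ points to guarantee such a subset of size $m$. As far as we know, no subexponential bound on $R(K)$ has been proved.

We prove that a knot $K$ with crossing number $c\ge 3$ satisfies
\[
R(K)=O(c^4\log^4 c).
\]
Theorem~\ref{main} gives a polynomial bound for every spatial graph, and a linear bound for diagrams of bounded width. Connected sums of trefoils show that the linear bound has the right order, and that the exponent $4$ cannot be replaced by anything less than $1$. We do not know the best exponent.

The proof finds an embedded ruled surface spanned by the given points, and then draws $H$ on it. Several of its ingredients have precedents. The configuration that carries the surface is a spatial relative of the mutually avoiding sets of Aronov et al.~\cite{Ar}. The idea of obtaining such sets from clusters that few lines meet is used in the plane by Pach, Rubin, and Tardos~\cite{PRT}. Felsner, Liotta, and Wismath~\cite{FLW} wrap layered drawings around a triangular prism. Drawing a graph economically by repeated separation is a standard method of circuit layout~\cite{Le}, and was applied to knots by Diao, Ernst, Por, and Ziegler~\cite{DEPZ}.

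Everything below is piecewise linear. Spatial graphs are finite and have no isolated vertices, and we do not distinguish a spatial graph from its subdivisions. A small perturbation does not change the isotopy type of a linear embedding, so we assume that its vertices are in \dfn{general position}, i.e., no four are coplanar. The letter $C$ denotes an absolute constant, not always the same one, and logarithms have base $2$.

\section{Description of bands}

For four points of $\rr^3$, put $[p,q,r,s]=\det(q-p,r-p,s-p)$. This function is affine in each argument and changes sign when two arguments are swapped. It vanishes exactly when the points are coplanar.

A \dfn{row} of size $k\ge 2$ is a sequence of points $\rho(1),\dots,\rho(k)$. We extend $\rho$ to the real interval $[1,k]$, affinely on each $[j,j+1]$. We also write $\rho$ for the set of its $k$ points.

Given rows $\alpha$ and $\beta$, the \dfn{rung} $(s,u)$ from $\alpha$ to $\beta$ is the segment $\alpha(s)\beta(u)$. Here $s$ and $u$ are real. Rungs $(s,u)$ and $(s',u')$ from $\alpha$ to $\beta$ are \dfn{comparable} if $(s-s')(u-u')\ge 0$. Two rungs have a \dfn{shared end} if they end on the same row at the same parameter.

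Given rows $\rho_1,\dots,\rho_t$, an \dfn{$i$-rung} is a rung from $\rho_i$ to $\rho_{i+1}$. These rows form a \dfn{band} if the following hold.
\begin{enumerate}
\item No $i$-rung is a single point.
\item Two different comparable $i$-rungs are disjoint, apart from a shared end.
\item For $i\ne j$, an $i$-rung and a $j$-rung are disjoint, apart from a shared end.
\end{enumerate}
Note that a band remains a band if its rows are shortened.

We will recognize bands by the signs of determinants. Let $X$ and $Y$ be sets of points. A row $\rho$ \dfn{winds about} $(X,Y)$ with sign $\varepsilon=\pm1$ if
\[
\varepsilon\,[x,y,\rho(i),\rho(j)]>0\qquad\text{for all } x\in X,\ y\in Y,\text{ and integers } i<j.
\]
Reversing $\rho$, or exchanging $X$ and $Y$, changes the sign. The inequality extends to the convex hulls of $X$ and $Y$. It also extends to real parameters $s<s'$. Indeed, if $s$ and $s'$ lie in one interval $[j,j+1]$, then
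\[
[x,y,\rho(s),\rho(s')]=(s'-s)\,[x,y,\rho(j),\rho(j+1)].
\]
Otherwise the left side is a convex combination of numbers $[x,y,\rho(i),\rho(j)]$ with $i\le j$, and some term with $i<j$ has positive weight.

\begin{lemma}\label{rungs}
Let $\alpha,\beta,\gamma$ be rows.
\begin{enumerate}
\item[(a)] Suppose $\beta$ winds about $(\alpha,\gamma)$. Then a rung from $\alpha$ to $\beta$ and a rung from $\beta$ to $\gamma$ are disjoint, apart from a shared end on $\beta$.
\item[(b)] Suppose that, for some point $o$, the row $\alpha$ winds about $(\beta,o)$ and the row $\beta$ winds about $(o,\alpha)$, with the same sign. Then no rung from $\alpha$ to $\beta$ is a point, and two different comparable rungs are disjoint, apart from a shared end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the rungs be $\alpha(s)\beta(u)$ and $\beta(u')\gamma(v)$. If $u\ne u'$, their four ends are not coplanar. If $u=u'$, then $\alpha(s),\gamma(v),\beta(u)$ are not collinear, since they span a tetrahedron with $\beta(u'')$ for any $u''\neq u$.

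(b) Since $[o,\alpha(s),\beta(u),\beta(u')]\neq0$ for $u'\ne u$, no rung is a point. Let $\varepsilon$ be the common sign, and take different rungs $(s,u)$ and $(s',u')$ with $s\le s'$ and $u\le u'$. The affine function
\[
g(p)=\varepsilon\,[o,\alpha(s),\beta(u),p]=\varepsilon\,[\beta(u),o,\alpha(s),p]
\]
vanishes on the first rung. We have $g(\alpha(s'))\ge0$, with equality only if $s=s'$. Likewise $g(\beta(u'))\ge0$, with equality only if $u=u'$. So $g$ is positive on the second rung, except at a shared end.
\end{proof}

\section{Large point sets contain bands}

We use the partition theorem of Matou\v{s}ek~\cite[Theorem 3.1]{Ma} in the following form.

\begin{quote}
\emph{There is a constant $C_0\ge1$ such that, for integers $s\ge4$ and $r\ge1$, any $2rs$ points in general position in $\rr^3$ include $r$ disjoint sets of size $s$ such that every plane meets at most $C_0r^{2/3}$ of their convex hulls.}
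\end{quote}

We call these sets \dfn{clusters}. In its original form, the theorem partitions $n$ points into parts whose sizes lie in $[s,2s)$. Each part is enclosed in a simplex, and a plane meets, without containing, only $O((n/s)^{2/3})$ of the simplices. For $s\ge4$, general position prevents a plane from containing a simplex. The form above follows by discarding surplus points and parts.

Two finite sets $X$ and $Y$ \dfn{decide} a pair of points $\{p,p'\}$ if $[x,y,p,p']$ has the same nonzero sign for all $x\in X$ and $y\in Y$.

\begin{lemma}\label{decide}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose we are given $r$ finite sets, and every plane meets at most $\kappa$ of their convex hulls. Then, for any points $p\ne p'$, at most $\kappa r$ unordered pairs of these sets fail to decide $\{p,p'\}$.
\item[(b)] Let $X,Y,Q$ be disjoint nonempty sets whose union is in general position. Suppose $|Q|\ge 2k\ge4$, and $X$ and $Y$ decide every pair in $Q$. Then $Q$ contains a row of size $k$ that winds about $(X,Y)$ with sign $+1$.
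\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X$ and $Y$ do not decide the pair, then $[x,y,p,p']=0$ for some $x$ and $y$ in their convex hulls. So some plane through the line $pp'$ meets both hulls. The planes through this line form a circle. Those that meet a given hull form a closed arc, possibly a point or the whole circle. Orient the circle and mark the initial point of each arc, marking any point if the arc is the whole circle. If two arcs intersect, then one of them contains the marked point of the other. Each of the $r$ marked points lies in at most $\kappa$ arcs.

(b) Fix $x\in X$, $y\in Y$, and a plane through them that misses $Q$. At least $k$ points of $Q$ lie on one side of the plane. Order $k$ such points by their angle around the line $xy$, so that $[x,y,p,p']>0$ whenever $p$ precedes $p'$. Each pair is decided, so this inequality holds for all $x\in X$ and $y\in Y$.
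\end{proof}

\begin{proposition}\label{bands}
Let $P$ be a finite set of points in general position, and let $t\ge2$.
\begin{enumerate}
\item[(a)] Let $k_1,\dots,k_t\ge2$ have sum $N$. If $|P|\ge CN^4$, then $P$ contains a band with rows of sizes $k_1,\dots,k_t$.
\item[(b)] Let $k\ge2$. If $|P|\ge Ck^8t$, then $P$ contains a band with $t$ rows of size $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each part we specify the cluster size $s$ and take $r=\lceil(160\,C_0s)^3\rceil$. Thus $2rs=O(s^4)$ and $C_0r^{-1/3}\le 1/(160s)$. Steps 1 and 2 prove (a), and Steps 3 and 4 prove (b).

\medskip
\emph{Step 1.} Under the hypothesis of (a), $P$ contains rows $\alpha,\beta,\gamma$ of size $N$ that wind with sign $+1$ about $(\beta,\gamma)$, $(\gamma,\alpha)$, $(\alpha,\beta)$, respectively.

Proof: Let $s=4N$. Take $r$ clusters in $P$, and choose three distinct ones $Q_1,Q_2,Q_3$ uniformly at random. Call a pair of points in one of these \emph{bad} if the other two clusters do not decide it. Fix one of the three clusters and a pair in it. By Lemma~\ref{decide}(a), the conditional probability that this pair is bad is at most
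\[
C_0r^{5/3}\Big/\binom{r-1}{2}\le 9C_0r^{-1/3}\le\frac{9}{160s}.
\]
There are fewer than $3s^2/2$ pairs, so the expected number of bad pairs is less than $s/2$. Fix a choice with at most $s/2$ bad pairs, and delete one point from each of them. Each $Q_i$ retains at least $2N$ points. Now apply Lemma~\ref{decide}(b) three times.

\medskip
\emph{Step 2.} These three rows contain the band required in (a).

Proof: Let $\rho_i$ be a part of $\alpha$, $\beta$, or $\gamma$, according as $i\equiv1$, $2$, or $0\pmod 3$. We take the part with indices from $k_1+\dots+k_{i-1}+1$ to $k_1+\dots+k_i$. So the band will spiral around the three long rows.

Lemma~\ref{rungs}(b) applies to each of the pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$, with $o$ any point of the third long row. This gives the first two conditions in the definition of a band.

For the third condition, take an $i$-rung and a $j$-rung with $i<j$. If $i\equiv j\pmod 3$, they join the same two long rows, and both parameters of the $j$-rung are strictly larger. So they are disjoint by Lemma~\ref{rungs}(b). Otherwise, exactly one long row contains an end of each. By Lemma~\ref{rungs}(a), they meet only if they have the same parameter on that row, and then only at that point. Different $\rho$'s use disjoint parameter intervals, so this point is a shared end in the band.

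\medskip
\emph{Step 3.} Under the hypothesis of (b), $P$ contains sets $Q_{-1},Q_0,\dots,Q_{t+1}$, lying in this order in disjoint parallel slabs, with the following property. For $1\le i\le t$, some row $\rho_i\subset Q_i$ of size $k$ winds about both $(Q_{i-1},Q_{i+1})$ and $(Q_{i-2},Q_{i-1})$.

Proof: Let $s=8k^2$. Use parallel planes to cut off $t+3$ slabs, each containing $2rs$ points of $P$. Take $r$ clusters in each slab, and let $Q_i$ be a uniformly random cluster in slab $i$, chosen independently for each $i$.

For $1\le i\le t$, call a pair in $Q_i$ \emph{bad} if it is not decided by $Q_{i-1}$ and $Q_{i+1}$, or is not decided by $Q_{i-2}$ and $Q_{i-1}$. Apply Lemma~\ref{decide}(a) to the $2r$ clusters of two slabs, with $\kappa=2C_0r^{2/3}$. It shows that, given $Q_i$, a pair in it is bad with probability at most $8C_0r^{-1/3}\le1/(20s)$. So the expected number of bad pairs in $Q_i$ is at most $s/40$.

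Let $E_i$ be the event that $Q_i$ has more than $s/2$ bad pairs. It has probability at most $1/20$. It depends only on $Q_{i-2},\dots,Q_{i+1}$, and so is mutually independent of all but at most six other events $E_j$. Since $7e/20<1$, the Lov\'asz Local Lemma~\cite[Corollary 5.1.2]{AS} gives a choice for which no $E_i$ occurs.

Choose $4k^2$ points of $Q_i$ with no bad pair among them. Two applications of Lemma~\ref{decide}(b) leave $k^2$ of these points, with two orderings. One ordering winds about $(Q_{i-1},Q_{i+1})$, and the other about $(Q_{i-2},Q_{i-1})$. By the Erd\H{o}s--Szekeres monotone subsequence theorem, there are $k$ points on which the orderings agree or are opposite. These form $\rho_i$.

\medskip
\emph{Step 4.} After some of them are reversed, these rows form a band.

Proof: For $1\le i<t$, fix $o_i\in Q_{i-1}$. Then $\rho_i$ winds about $(\rho_{i+1},o_i)$, and $\rho_{i+1}$ winds about $(o_i,\rho_i)$. Reversing $\rho_{i+1}$ changes only the second of these two signs. Working through $i=1,2,\dots$, we can therefore make the two signs agree for every $i$. Lemma~\ref{rungs}(b) now gives the first two conditions. Lemma~\ref{rungs}(a) gives the third when $|i-j|=1$. When $|i-j|\ge2$, a plane between the slabs separates the $i$-rungs from the $j$-rungs.
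\end{proof}

\section{Every spatial graph has a short diagram}

A \dfn{rectilinear diagram} of a spatial graph $H$ is made of horizontal and vertical segments whose endpoints have integer heights. No two horizontal segments meet, and no two vertical segments meet. Each vertex of $H$ is drawn as a horizontal segment, called a \dfn{bar}. The edges at that vertex leave the bar vertically upward, and nothing else meets the bar. Every other meeting of two segments is a corner or a crossing. At a crossing, either segment may be on top.

The \dfn{length} of the diagram is the total length of its \emph{vertical} segments. Its \dfn{height} is the distance from its lowest level to its highest. Its \dfn{width} is the largest number of vertical segments met by one horizontal line.

The \dfn{sites} of an ordinary diagram are its crossings and vertices. We put a vertex on any circle that would otherwise have no site.

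\begin{proposition}\label{short}
Suppose $H$ has a diagram with $m$ sites, and all degrees in $H$ are at most $\Delta$, where $\Delta\ge4$. Then $H$ has a rectilinear diagram whose length and height are at most $C\Delta^2m\log(2m)$.
\end{proposition}

\begin{proof}
The components of the diagram can be drawn side by side, so we may assume that it is connected. Let $\Gamma$ be the underlying plane graph, whose vertices are the sites.

We will gradually modify the diagram without changing $H$. At each stage the sites lie in a family of disjoint disks. Outside the disks, the diagram consists of disjoint arcs without crossings, which are parts of edges of $\Gamma$.

For each disk we keep a \emph{drawing}. This is a rectilinear diagram of the tangle in that disk, up to isotopy fixing its ends. The ends lie on the top level of the drawing, at the tops of vertical segments. Their order from left to right is their clockwise order around the disk, from some starting point. Initially each site has its own disk. A vertex of degree $d$ has a drawing of length $d$, and a crossing has a drawing of length $6$.

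A \emph{move} extends a drawing upward by two units. Halfway up, one strand runs horizontally, passing over all the strands that it meets. It then either continues upward in a new position, or joins another strand, in which case both stop. A move on a drawing with $b$ ends adds at most $2b$ to its length.

We will use the fact that an arc of a diagram having no crossings can be replaced by any arc with the same ends that passes over everything it meets.

\medskip
\emph{Step 1.} Suppose an arc has both ends on a disk with $b$ ends. Then it can be absorbed into the disk, at the cost of adding at most $2b$ to the length.

Proof: Replace the arc by one that runs close to the boundary of the disk, avoiding the starting point and passing over the strands that it meets. Enlarge the disk to contain the new arc. In the drawing, this is one move.

\medskip
\emph{Step 2.} Suppose an arc $e$ joins two disks with $b_1$ and $b_2$ ends. Then the disks can be merged along $e$, at the cost of adding at most $6(b_1+b_2)b_2$ to their total length.

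Proof: We first change the starting point of the second drawing so that its end of $e$ is leftmost. To advance the starting point by one, lead the leftmost end around the bottom of the drawing to the far right. Replacing this detour by an overpass shows that it amounts to one move. Fewer than $b_2$ such moves are needed.

The merged tangle is obtained by inserting the second drawing among the top strands of the first, just to the right of $e$, and joining the two adjacent ends of $e$. Slide the inserted drawing to the right, over the intervening strands, and then down until the two drawings stand side by side with their tops level. This is an isotopy. The strands of the second drawing can now be carried to their required positions by $b_2$ moves, leftmost first. One more move joins the ends of $e$. In all we have made at most $3b_2$ moves, each adding at most $2(b_1+b_2)$.

\medskip
\emph{Step 3.} Let $S$ be a set of $n$ sites that induces a connected subgraph of $\Gamma$, and let $b$ be the number of edges leaving $S$. Then $S$ and all edges within $S$ can be gathered into one disk, whose drawing has length at most
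\[
84\,b^2+10^5\Delta^2n\log(2n).
\]

Proof: We use induction on $n$. If $n=1$, we absorb any loops by Step 1, and the length is at most $3\Delta^2$.

Let $n\ge2$. The separator theorem of Lipton and Tarjan~\cite{LT} says that, in a planar graph with $n$ vertices and nonnegative vertex weights, one can delete at most $\sqrt{8n}$ vertices so that every remaining component has at most $2/3$ of the total weight. Apply it twice to $\Gamma[S]$. The first time, give every site weight $1$. The second time, weight each site by the number of its edges that leave $S$. Let $Z$ be the union of the two deleted sets, so that $|Z|\le6\sqrt n$.

Partition $S$ into the single sites of $Z$ and the vertex sets of the components of $\Gamma[S]-Z$. Call the parts $S_i$. Each has at most $2n/3$ sites. Let $b_i$ be the number of edges leaving $S_i$, and put $B=\sum b_i$ and $\sigma=6\Delta\sqrt n$. Every edge between two parts meets $Z$, so there are at most $\sigma$ such edges. Hence $b_i\le\frac23b+\sigma$ and $B\le b+2\sigma$, and
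\[
\sum b_i^2\le\Big(\frac23b+\sigma\Big)(b+2\sigma)\le\frac56b^2+11\sigma^2 .
\]

Gather each $S_i$ into a disk by induction. Merge these disks one at a time into a growing disk, which is possible because $\Gamma[S]$ is connected. By Step 2, this adds at most $\sum 6Bb_i=6B^2$ to the length. Then absorb the remaining edges within $S$, which adds at most $B^2$ by Step 1. Since $7B^2\le14b^2+56\sigma^2$, the final length is at most
\[
84\Big(\frac56b^2+11\sigma^2\Big)+10^5\Delta^2n\log\frac{4n}{3}+14b^2+56\sigma^2 .
\]
The coefficient of $b^2$ is $84$. Also $980\sigma^2=35280\Delta^2n<10^5\Delta^2n\log\frac32$. This gives the bound claimed in Step 3.

\medskip
Finally, take $S$ to be the set of all sites, so that $b=0$. The resulting drawing is a rectilinear diagram of $H$ of the required length. By construction, every horizontal line between its top and bottom meets a vertical segment. So its height is at most its length.
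\end{proof}

\section{$R(H)$ is polynomially bounded}

A band gives us a surface on which to draw $H$, but it does not let us choose which of two segments passes over the other. We get around this by providing two ways to route each crossing.

\begin{proposition}\label{draw}
Suppose $H$ has a rectilinear diagram of length $\ell$, height $h$, and width $w$, and let $t=4h+1$. Then there are integers $k_1,\dots,k_t$, with
\[
2\le k_i\le4w+2\qquad\text{and}\qquad \sum k_i\le20\ell+2t,
\]
that have the following property. If the vertex set of a linearly embedded complete graph contains a band with rows of sizes $k_1,\dots,k_t$, then the graph has a subgraph ambient isotopic to $H$.
\end{proposition}

\begin{proof}
We first turn the diagram into a plane graph $\Lambda$. Stretch it vertically by a factor of $4$. The $t$ horizontal lines at integer heights, from its bottom to its top, will be called \emph{levels}. Put a \emph{node} wherever a level meets a vertical segment. This gives at most $5\ell$ nodes, with at most $w$ on each level. Now make three changes.
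\begin{enumerate}
\item Replace each bar by a single node on it. Join this node straight to the nodes, one level higher, on the vertical segments that left the bar. These edges replace the lowest unit pieces of those segments.

\item At each crossing, take coordinates centered at the crossing, using a very small horizontal unit. Let
\[
\begin{array}{llll}
q_1=(0,-1),& q_2=(2,0),& q_3=(0,2),& q_4=(-2,0),\\
p_1=(-1,0),& p_2=(1,0),& p_3=(1,1),& p_4=(-1,1).
\end{array}
\]
Erase the open segments $q_1q_3$ and $q_2q_4$, together with the nodes on them. Make all eight points nodes. Add the edges $p_ip_{i+1}$, $q_ip_i$, and $q_ip_{i+1}$, with indices mod $4$, and add the diagonal $p_1p_3$. We call $p_1p_2p_3p_4$ a \emph{box}. The stretching ensures that the changes at different crossings do not overlap.

\item Enclose everything in a rectangle $\Omega$ whose top and bottom are on the extreme levels. Put a node wherever a level meets one of its vertical sides.
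\end{enumerate}
Let $k_i$ be the number of nodes on the $i$th level. Each original node has been replaced by at most four on its level, and two more have been added to each level. So the stated bounds hold.

Every edge of $\Lambda$ joins consecutive nodes on one level, or joins nodes on consecutive levels. Since the edges do not cross, $\Lambda$ extends to a triangulation of $\Omega$ in which every triangle has two consecutive nodes on one level and its third node on an adjacent level.

Let $\rho_1,\dots,\rho_t$ be a band with these row sizes. Define $f\colon\Omega\to\rr^3$ by sending the $j$th node on the $i$th level to $\rho_i(j)$, and extending affinely over each triangle.

\medskip
\emph{Step 1.} The map $f$ is an embedding.

Proof: Each triangle is a union of segments running from its horizontal side to the opposite node. The map $f$ takes each of these segments affinely onto a rung. The segments between two consecutive levels do not cross, so they give different, pairwise comparable rungs. By the definition of a band, the images of two segments meet only in a shared end, in which case the segments themselves have that end in common. So $f$ is injective.

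\medskip
Write $\Sigma=f(\Omega)$. Any two piecewise linear embeddings of a disk in $\rr^3$ are ambient isotopic. So there is an ambient isotopy that carries $\Sigma$ back onto the flat rectangle $\Omega$ by the map $f^{-1}$.

\medskip
\emph{Step 2.} For every box, the segment $f(p_2)f(p_4)$ can be isotoped, with fixed ends, to an arc just off $\Sigma$ that crosses once over or under $f(p_1p_3)$. These isotopies can be made simultaneously, keeping $\Sigma$ fixed.

Proof: Let $\Theta$ be the tetrahedron spanned by $f(p_1),\dots,f(p_4)$. It is the union of the $i$-rungs $(s,u)$ in a square $[j,j+1]\times[j',j'+1]$, for some $i,j,j'$. Each of these is comparable with every $i$-rung used in $\Sigma$ outside the box, and with every $i$-rung in the tetrahedron of another box. It follows from the definition of a band that the tetrahedra are pairwise disjoint, and that $\Theta$ meets $\Sigma$ in exactly the two faces $f(p_1p_2p_3)$ and $f(p_1p_3p_4)$.

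Let $z$ be the midpoint of $f(p_1p_3)$. The triangle with corners $f(p_2),z,f(p_4)$ lies in $\Theta$, and meets $\Sigma$ only in its two sides at $z$. Push $f(p_2)f(p_4)$ across this triangle until it is close to those sides. It now crosses $f(p_1p_3)$ once, on the side of $\Sigma$ on which $\Theta$ lies.

\medskip
\emph{Step 3.} The complete graph contains $H$.

Proof: By Step 2, we may regard each box as having both diagonals, one of which passes over the other. Which one is on top depends only on the band. The two strands of the original crossing can be routed either as
\[
q_1p_1p_3q_3\quad\text{and}\quad q_2p_2p_4q_4,
\]
or as
\[
q_1p_2p_4q_3\quad\text{and}\quad q_2p_3p_1q_4 .
\]
In both cases the strands have no node in common and cross exactly once. The strand from $q_1$ to $q_3$ uses one diagonal in the first routing, and the other diagonal in the second. So exactly one routing reproduces the original crossing.

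Choose that routing at every box, and elsewhere follow the edges of $\Lambda$. The resulting diagram is a diagram of $H$. Each of its edges corresponds to a straight segment between two points of the band, and hence to an edge of the complete graph.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a knot, link, or spatial graph.
\begin{enumerate}
\item[(a)] If $H$ has a diagram with $m$ sites, and its degrees are at most $\Delta$, where $\Delta\ge4$, then
\[
R(H)\le C\big(\Delta^2m\log(2m)\big)^4 .
\]
\item[(b)] If $H$ has a rectilinear diagram of width $w$ and height $h$, then
\[
R(H)\le Cw^8h .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Proposition~\ref{draw} to the diagram given by Proposition~\ref{short}. The row sizes have sum $O(\Delta^2m\log(2m))$, and Proposition~\ref{bands}(a) supplies a band with these row sizes.

For (b), Proposition~\ref{bands}(b) supplies a band with $4h+1$ rows of size $4w+2$. Shorten its rows to the sizes required by Proposition~\ref{draw}.
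\end{proof}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] A knot $K$ with crossing number $c\ge3$ has $R(K)\le Cc^4\log^4c$.
\item[(b)] The closure $L$ of a braid with $b$ strands and $c$ crossings has $R(L)\le Cb^8(c+b)$.
\item[(c)] The connected sum $T_j$ of $j\ge1$ right-handed trefoils has $2j+2\le R(T_j)\le Cj$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{main}(a) with $\Delta=4$.

For (b), use one horizontal segment for each crossing, and close the braid with $b$ nested caps and $b$ nested cups. This gives a rectilinear diagram of width at most $2b+1$ and height at most $c+2b$.

For (c), tie $j$ trefoils one above another in a vertical strand, and close it with a second vertical strand. This diagram has bounded width and height $O(j)$. For the lower bound, $T_j$ has bridge number $j+1$ by Schubert's theorem~\cite{Sc}, while a polygon with $n$ corners has at most $n/2$ local maxima.
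\end{proof}

Naimi~\cite{Na} asked whether graphs can force knots of arbitrarily large bridge number. We do not answer this for arbitrary embeddings. For linear embeddings, Corollary~\ref{cor}(c) determines the rate of growth: every linear embedding of $K_n$ contains a knot of bridge number $\Omega(n)$, and none contains a knot of bridge number greater than $n/2$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Ar} B. Aronov, P. Erd\H{o}s, W. Goddard, D. Kleitman, M. Klugerman, J. Pach, and L. Schulman, Crossing families, \emph{Combinatorica} 14 (1994), 127--134.

\bibitem{BMP} I. B\'ar\'any, J. Matou\v{s}ek, and A. P\'or, Curves in $\rr^d$ intersecting every hyperplane at most $d+1$ times, \emph{J. Eur. Math. Soc.} 18 (2016), 2469--2482.

\bibitem{CG} J. Conway and C. Gordon, Knots and links in spatial graphs, \emph{J. Graph Theory} 7 (1983), 445--453.

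\bibitem{DEPZ} Y. Diao, C. Ernst, A. Por, and U. Ziegler, The ropelengths of knots are almost linear in terms of their crossing numbers, \emph{J. Knot Theory Ramifications} 28 (2019).

\bibitem{FLW} S. Felsner, G. Liotta, and S. Wismath, Straight-line drawings on restricted integer grids in two and three dimensions, \emph{J. Graph Algorithms Appl.} 7 (2003), 363--398.

\bibitem{Fl} E. Flapan, Intrinsic knotting and linking of complete graphs, \emph{Algebr. Geom. Topol.} 2 (2002), 371--380.

\bibitem{FMN} E. Flapan, B. Mellor, and R. Naimi, Intrinsic linking and knotting are arbitrarily complex, \emph{Fund. Math.} 201 (2008), 131--148.

\bibitem{FN} E. Flapan and R. Naimi, The Y-triangle move does not preserve intrinsic knottedness, \emph{Osaka J. Math.} 45 (2008), 107--111.

\bibitem{Le} C. Leiserson, Area-efficient graph layouts (for VLSI), \emph{Proc. 21st IEEE Symposium on Foundations of Computer Science} (1980), 270--281.

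\bibitem{LT} R. Lipton and R. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{Ma} J. Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} 8 (1992), 315--334.

\bibitem{MP} T. Mattman and A. Pavelescu, Three thousand obstructions to knotless embedding, arXiv:2607.01414.

\bibitem{Na} R. Naimi, A brief survey on intrinsically knotted and linked graphs, arXiv:2006.07342.

\bibitem{Ne} S. Negami, Ramsey theorems for knots, links and spatial graphs, \emph{Trans. Amer. Math. Soc.} 324 (1991), 527--541.

\bibitem{PRT} J. Pach, N. Rubin, and G. Tardos, Planar point sets determine many pairwise crossing segments, \emph{Adv. Math.} 386 (2021), 107779.

\bibitem{RA} J. L. Ram\'irez Alfons\'in, Spatial graphs, knots and the cyclic polytope, \emph{Beitr\"age Algebra Geom.} 49 (2008), 301--314.

\bibitem{Sc} H. Schubert, \"Uber eine numerische Knoteninvariante, \emph{Math. Z.} 61 (1954), 245--288.

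\bibitem{Su} A. Suk, A note on order-type homogeneous point sets, \emph{Mathematika} 60 (2014), 37--42.

\end{thebibliography}

\end{document}
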